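# The ρ–ω splitting and the ω–φ mixing in constituent quark models without fitted couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Goldstone-boson exchange in constituent quark models puts the ω far below the ρ. Vijande and Valcarce corrected this with a fitted scalar-octet exchange. In this letter we show that their fit corresponds to a negative squared $a_0$ coupling, and we replace it by a mechanism with no fitted coupling. The wrong ordering comes entirely from the part of pion exchange that survives for massless pions. We cancel it with a contact term, fixed by assuming that the OZI rule holds for vector mesons in that limit. We prove that the remainder raises the nonstrange ω above the ρ and gives the ω–φ mixing its observed sign. The proof holds for any confining potential and includes tensor and spin-orbit forces, under a condition that the model satisfies. Closed formulas give $m_\omega-m_\rho\simeq5$ MeV and a mixing angle of $3.3^\circ$, against the measured $7.4$ MeV and $3.4^\circ$.

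---

A quark model can single out exotic mesons only if it accounts for the ordinary ones. The light vector nonet is a demanding test, because its flavor structure is almost ideal and the departures are well measured. They are the splitting $m_\omega-m_\rho=7.4\pm0.3$ MeV [1] and the angle $\varphi_V=(3.4\pm0.2)^\circ$ [2], defined by $\omega=\cos\varphi_V\,n\bar n-\sin\varphi_V\,s\bar s$ with $n\bar n=(u\bar u+d\bar d)/\sqrt2$. Both measure violations of the Okubo–Zweig–Iizuka (OZI) rule. Models with purely gluonic forces either neglect them or describe them by a fitted annihilation amplitude [3].

Goldstone-boson exchange generates such violations by itself, and Isgur pointed out that they come out far too large [4]. In the model of Vijande, Fernández and Valcarce [5] the ω lies 81 MeV below the ρ, and $\varphi_V=-0.6^\circ$. Vijande and Valcarce [6] restored the mass ordering by exchanging the full scalar octet. They fitted four strengths subject to one constraint, with the splitting as an input, and readjusted two gluon couplings. Later calculations without that term still find the wrong order: the splitting is $-34$ MeV with meson loops [7] and $-38$ MeV with vector-meson exchange [8]. A recent fit gives $-67$ MeV and treats it as a bare value, to be compensated by coupled channels [9].

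In this letter we show that a scalar exchange with the physical sign makes the problem worse. We then obtain both the splitting and the mixing from the pion and kaon exchanges already present in the model.

We first recall what is needed from Ref. [5]. Quarks interact through confinement, one-gluon exchange and the exchange of π, K, η and σ. The parameters we use are

- $g_{ch}^2/4\pi=0.54$, $m_q=313$ MeV and $m_s=555$ MeV;
- $m_\pi=0.70$ fm$^{-1}$, with cutoff $\Lambda=4.2$ fm$^{-1}$;
- $m_K=2.51$ fm$^{-1}$, with cutoff $\Lambda_K=5.2$ fm$^{-1}$.

For a boson of mass μ define

$$
Y_\mu(r)=\frac{\Lambda^2}{\Lambda^2-\mu^2}\,\frac{e^{-\mu r}-e^{-\Lambda r}}{4\pi r},\qquad
\delta_\Lambda(r)=\frac{\Lambda^2e^{-\Lambda r}}{4\pi r}. \tag{1}
$$

These positive functions are the Fourier transforms of $F^2/(q^2+\mu^2)$ and $F^2$, with $F^2=\Lambda^2/(\Lambda^2+q^2)$. Hence $\nabla^2Y_\mu=\mu^2Y_\mu-\delta_\Lambda$.

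Scalar and pseudoscalar bosons are even under charge conjugation. If they couple to a quark through $\lambda^F$, they couple to an antiquark through $(\lambda^F)^T$. On a $q\bar q$ flavor wave function, written as a matrix Φ, the exchange therefore acts as $\Phi\to\sum_F\lambda^F\Phi\lambda^F$. For an isovector boson ($F=1,2,3$) this is multiplication by

$$
x=3\quad(I=0),\qquad x=-1\quad(I=1), \tag{2}
$$

which is the usual $G$-parity rule. For $F=4,\dots,7$ the $n\bar n\to s\bar s$ element is $2\sqrt2$.

In a spin triplet the pion potential is $xP_\mu$, with $\mu=m_\pi$ and

$$
P_\mu=\frac G3\Big[\mu^2Y_\mu-\delta_\Lambda+(\mathcal TY_\mu)\,S_{12}\Big],\qquad
G=\frac{g_{ch}^2}{4m_q^2},\qquad \mathcal Tf=f''-\frac{f'}r . \tag{3}
$$

Kaon exchange gives the transition potential $2\sqrt2\,P^K_{m_K}$. The superscript $K$ indicates the replacements $G\to G_K=g_{ch}^2/4m_qm_s$ and $\Lambda\to\Lambda_K$.

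We now turn to the scalar octet.

**Proposition.** *Adding $a_0$ exchange with positive squared coupling, for any mass and cutoff, lowers the unmixed ω–ρ splitting. If the flavor-blind scalar strength is also readjusted to keep the isovector Hamiltonian fixed, the ω cannot lie above the unmixed $n\bar n$ level of the original model.*

*Proof.* The $a_0$ potential is $-x\,s(r)$, where $s=g_{a_0}^2Y_{m_{a_0}}>0$. By Eq. (2) it adds $-3s$ to the isoscalar Hamiltonian and $+s$ to the isovector one. The variational principle gives the first statement. After the readjustment the net change is $-4s$, in the isoscalar channel only. Coupling to $s\bar s$ can only lower the ground state further. ∎

A physical scalar octet therefore leaves the ω at about 691 MeV or below. Ref. [6] keeps the isovector masses fixed by imposing $\beta+\gamma/3+2\alpha/3=1$, where β, γ and α are the $a_0$, $f_0$ and σ strengths. That relation assigns to the isovector channel the eigenvalue $+1$, which is the quark–quark value. Equation (2), like the signs tabulated in Ref. [8], gives $-1$. The fitted $\beta=0.75$ thus amounts to $g_{a_0}^2=-0.75\,g_{ch}^2$. What the fit does show is that the ω needs a short-range repulsion.

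Equation (3) suggests where this repulsion comes from. The term $\delta_\Lambda$ is a smeared contact interaction. Chiral symmetry fixes the pion pole but not the total strength of the contact force, since a flavor-singlet annihilation term can be added without breaking it. This freedom is familiar from nuclear forces [10] and hadronic molecules [11].

We include such a term, $c\,\delta_\Lambda$, in the isoscalar $1^{--}$ channel only. It introduces no new pole or length scale. It leaves unchanged all isovector, pseudoscalar and open-strangeness mesons, as well as the baryons and the $NN$ interaction. The nonstrange vector Hamiltonians become

$$
H_\rho(\mu)=H_0-P_\mu,\qquad H_\omega(\mu)=H_0+3P_\mu+c\,\delta_\Lambda . \tag{4}
$$

They act on the reduced radial functions $(u,v)$ of the ${}^3S_1$ and ${}^3D_1$ waves, on which

$$
S_{12}=\begin{pmatrix}0&\sqrt8\\ \sqrt8&-2\end{pmatrix}.
$$

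The common part $H_0$ contains the nonrelativistic kinetic energy, arbitrary local central and spin-orbit potentials, and a tensor term $t(r)S_{12}$. We assume that the Hamiltonians have bound ground states, with energies $E_\rho(\mu)$ and $E_\omega(\mu)$, and write $\Delta(\mu)=E_\omega(\mu)-E_\rho(\mu)$.

Similarly we add $c_K\delta_{\Lambda_K}$ to the $n\bar n\to s\bar s$ potential. We call $M(m_K)$ the matrix element of that potential between the unmixed ground states.

The two constants are fixed by a matching condition:

$$
\Delta(0)=0,\qquad M(0)=0 . \tag{5}
$$

In words, the vector nonet obeys the OZI rule when the exchanged Goldstone boson is massless, all other parameters being held fixed.

Equation (5) is our one new physical assumption, and we do not claim to derive it from QCD. It is motivated by the selection rules of this channel. Annihilation into one gluon is forbidden by color, and into two gluons by charge conjugation. The single-instanton vertex flips chirality and does not couple to the vector current [12], which is why the ρ and ω are degenerate in instanton-based quark models [13].

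The result below requires that the flavor-blind tensor force be at least as strong as that of a massless pion in the ρ:

$$
t(r)\ \ge\ \frac G3\,\mathcal TY_0=\frac{g_{ch}^2}{4\pi}\,\frac{1-h(\Lambda r)}{4m_q^2r^3},\qquad
h(y)=\Big(1+y+\frac{y^2}3\Big)e^{-y}. \tag{6}
$$

In Ref. [5] gluon exchange contributes $\alpha_s[1-h(r/r_g)]/3m_q^2r^3$ to $t$, and η exchange adds a positive term. Since $h$ decreases from $h(0)=1$, Eq. (6) holds whenever $\alpha_s\ge0.405$ and $\Lambda r_g\le1$. The model has $\alpha_s=0.54$ and $\Lambda r_g=0.93$. Its $s\bar s$ tensor potential, due to gluon and η exchange, is also positive.

**Theorem.** *Assume Eq. (6). For every $c$ and every $\mu>0$,*

$$
\Delta(\mu)-\Delta(0)\ \ge\ \frac{G\mu^2}{3}\Big[3\langle Y_\mu\rangle_{\omega,\mu}+\langle Y_\mu\rangle_{\rho,0}\Big]>0, \tag{7}
$$

*where the averages are taken in the ground states of $H_\omega(\mu)$ and $H_\rho(0)$. If the $s\bar s$ tensor potential is nonnegative, then also*

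$$
M(m_K)-M(0)\ \ge\ \frac{2\sqrt2}{3}\,G_Km_K^2\,\langle s\bar s|Y^K_{m_K}|n\bar n\rangle>0, \tag{8}
$$

*with both $S$-wave functions chosen positive. In particular, Eq. (5) implies $E_\omega>E_\rho$ and $M>0$.*

*Proof.* The contact term cancels in the difference

$$
D\equiv P_\mu-P_0=\frac G3\Big[\mu^2Y_\mu-(\mathcal TZ)\,S_{12}\Big],\qquad Z=Y_0-Y_\mu . \tag{9}
$$

We first fix the signs of the tensor functions. The Fourier transform of $Z$ is $\mu^2\Lambda^2/[q^2(q^2+\mu^2)(q^2+\Lambda^2)]$. Write each factor as $(q^2+a^2)^{-1}=\int_0^\infty e^{-\tau(q^2+a^2)}d\tau$. This exhibits $Z$, and likewise $Y_\mu$, as a positive superposition of Gaussians $e^{-r^2/4\tau}$. On each Gaussian $\mathcal T$ acts as multiplication by $r^2/4\tau^2$. Hence $\mathcal TZ\ge0$ and $\mathcal TY_\mu\ge0$.

Next we fix the relative sign of the two waves, by the standard Perron–Frobenius argument. Consider a Hamiltonian with total tensor potential $V_T\ge0$, and a real state $(u,v)$. Replacing it by $(|u|,-|v|)$ preserves the norm, the kinetic energy and all diagonal terms. It does not increase the remaining term $2\sqrt8\int V_T\,uv\,dr$. The ground state can therefore be chosen with $u\ge0\ge v$.

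This applies to $H_\omega(\mu)$, for which $V_T=t+G\,\mathcal TY_\mu$. By Eq. (6) it also applies to $H_\rho(0)$, for which $V_T=t-\frac G3\mathcal TY_0$. For any two states with this sign pattern,

$$
-\langle1|(\mathcal TZ)S_{12}|2\rangle=\int\mathcal TZ\,\Big[2v_1v_2-\sqrt8\,(u_1v_2+v_1u_2)\Big]dr\ \ge0 .
$$

Consequently

$$
\langle1|D|2\rangle\ \ge\ \frac{G\mu^2}3\,\langle1|Y_\mu|2\rangle . \tag{10}
$$

Finally, use the ground state of $H_\omega(\mu)$ as a trial state for $H_\omega(0)$, and that of $H_\rho(0)$ as a trial state for $H_\rho(\mu)$:

$$
E_\omega(0)\le E_\omega(\mu)-3\langle D\rangle_{\omega,\mu},\qquad
E_\rho(\mu)\le E_\rho(0)-\langle D\rangle_{\rho,0}.
$$

Adding these inequalities and using Eq. (10) gives Eq. (7). For the mixing, $M(m_K)-M(0)=2\sqrt2\,\langle s\bar s|D^K|n\bar n\rangle$. The $s\bar s$ ground state has the same sign pattern, so Eq. (10) gives Eq. (8). ∎

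For $c=0$ the theorem locates the failure of Ref. [5]. The splitting is even more negative for a massless pion, and the pion mass acts in the direction of experiment.

The matching condition determines $c$ uniquely. The energy $E_\omega(0)$ is continuous and strictly increasing in $c$. At $c=0$ it lies below $E_\rho(0)$, because $\langle H_\omega(0)-H_\rho(0)\rangle_{\rho,0}=4\langle P_0\rangle_{\rho,0}<0$ by the same sign argument. For large $c$ the state is expelled into the confining region, and its energy exceeds $E_\rho(0)$. The condition on $c_K$ is linear.

To obtain magnitudes we drop the tensor force, whose effect is estimated later. Equation (5) then gives exactly $c=4G/3$ and $c_K=2\sqrt2\,G_K/3$. In the $SU(3)$ limit these are two elements of a single flavor-singlet operator. Only the Yukawa tails remain:

$$
H_\omega-H_\rho=W(r)=\frac43\,Gm_\pi^2\,Y_{m_\pi}(r)=(7.11\ \text{MeV fm})\,\frac{e^{-m_\pi r}-e^{-\Lambda r}}r , \tag{11}
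$$

$$
V_{n\bar n\to s\bar s}=\frac{2\sqrt2}3\,G_Km_K^2\,Y^K_{m_K}(r). \tag{12}
$$

Since $W>0$, the min–max principle puts every unmixed radial excitation of the ω above its ρ partner. For the ground states, $\langle W\rangle_\omega\le\Delta\le\langle W\rangle_\rho$, where now $\Delta\equiv\Delta(m_\pi)$. Both averages can be bounded without knowing the shape of the potential.

For the lower bound, $W\propto\int_{m_\pi}^\Lambda e^{-kr}dk$ is convex and decreasing, so $\langle W\rangle\ge W(\langle r^2\rangle^{1/2})$. The dipole sum rule gives $\langle r^2\rangle\le3/(m_q\varepsilon)$, where ε is the gap to the lowest $P$ wave in the same central potential [14].

For the upper bound, $\Lambda=6m_\pi$ implies $e^{-m_\pi r}-e^{-\Lambda r}\le\frac56\,6^{-1/5}<0.583$. The Coulomb uncertainty relation gives $\langle1/r\rangle\le\langle p^2\rangle^{1/2}=(m_qT)^{1/2}$, where $T$ is the kinetic energy of the ρ.

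Every potential with $\varepsilon\ge400$ MeV and $T\le500$ MeV therefore has

$$
3.6\ \text{MeV}\ \le\ \Delta\ \le\ 8.4\ \text{MeV}. \tag{13}
$$

For a definite value we take oscillator ground states proportional to $e^{-b^2r^2/2}$. The level spacing is $2b^2/m_q$. The range $b=1.3$–$1.5$ fm$^{-1}$ corresponds to 420–560 MeV, which spans the $a_1$ and $a_2$ excitation energies of Ref. [5]. The same spring constant gives $b_s=b\,(m_s/m_q)^{1/4}$ for $s\bar s$. With $\bar b^2=(b^2+b_s^2)/2$, the integrals of Eqs. (11) and (12) are

$$
\Delta=\frac{g_{ch}^2}{4\pi}\frac{m_\pi^2}{3m_q^2}\,I(m_\pi,\Lambda,b),\qquad
M=\frac{g_{ch}^2}{4\pi}\frac{\sqrt2\,m_K^2}{6m_qm_s}\Big(\frac{b\,b_s}{\bar b^2}\Big)^{3/2}I(m_K,\Lambda_K,\bar b), \tag{14}
$$

where

$$
I(\mu,\Lambda,b)=\frac{\Lambda^2}{\Lambda^2-\mu^2}\,\frac{2b}{\sqrt\pi}\Big[J\Big(\frac{\mu}{2b}\Big)-J\Big(\frac{\Lambda}{2b}\Big)\Big],\qquad
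J(z)=1-\sqrt\pi\,z\,e^{z^2}\operatorname{erfc}z .
$$

At $b=1.4$ fm$^{-1}$ the four values needed are $J(0.25)=0.659$, $J(1.5)=0.145$, $J(0.830)=0.295$ and $J(1.720)=0.119$.

Diagonalizing the mass matrix of the two ground states gives

$$
\sin2\varphi_V=\frac{2M}{m_\phi-m_\omega},\qquad
m_\omega-m_\rho=\Delta-(m_\phi-m_\omega)\sin^2\varphi_V . \tag{15}
$$

We use the measured gap $m_\phi-m_\omega=236.8$ MeV, so the φ mass is not predicted. The results are shown in Table 1. They follow from these closed formulas, without a new solution of the full spectrum.

**Table 1.** OZI violation in the vector nonet. Energies are in MeV and $b$ is in fm$^{-1}$. The experimental Δ and $M$ follow from Refs. [1,2] through Eq. (15).

| | $m_\omega-m_\rho$ | $\varphi_V$ | Δ | $M$ |
|---|---|---|---|---|
| Ref. [5] | −81 | −0.6° | – | – |
| Ref. [6] | +11 (fitted) | – | – | – |
| Ref. [7] | −34 | – | – | – |
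| Ref. [8] | −38 | – | – | – |
| This work, $b=1.3$ | +4.7 | +2.9° | 5.3 | 12.1 |
| This work, $b=1.4$ | **+5.0** | **+3.3°** | **5.8** | **13.7** |
| This work, $b=1.5$ | +5.2 | +3.7° | 6.2 | 15.3 |
| Exp. | +7.4 ± 0.3 | +(3.4 ± 0.2)° | 8.2 ± 0.3 | 14.0 ± 0.8 |

The results depend only moderately on the cutoffs. Sending both to infinity at $b=1.4$ fm$^{-1}$ gives $\Delta=7.2$ MeV and $M=17.6$ MeV.

The tensor force can be estimated to first order in the $D$-wave amplitude. For the lowest oscillator states, integration by parts gives

$$
\langle0d|\mathcal Tf|0s\rangle=-\frac b{\sqrt{15}}\,\partial_b\langle0s|\nabla^2f|0s\rangle .
$$

Since $\nabla^2Z=-\mu^2Y_\mu$, a $D$-wave amplitude $-a$ multiplies $\langle D\rangle$ by $1+2\sqrt{8/15}\,a\,\nu$, where $\nu=\partial\ln\Delta/\partial\ln b\simeq1.1$. Ref. [5] quotes for the ρ an $S$–$D$ matrix element of 22 MeV and an $S$–$D$ gap of 746 MeV. The same identity adds about 95 MeV to the matrix element for the ω, so $a\simeq0.16$ there. This raises Δ by about 20%. The corresponding term raises $M$ by a similar fraction. We then estimate $m_\omega-m_\rho\simeq6$ MeV and $\varphi_V\simeq4^\circ$.

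One combination of the two observables survives if the matching condition is relaxed. A flavor-symmetric annihilation amplitude $A$ adds $2A$ to Δ and $\sqrt2A$ to $M$ [3]. It therefore drops out of $\sqrt2M-\Delta$, for which

$$
\big(\sqrt2M-\Delta\big)_{\rm th}=13.6\pm1.9\ \text{MeV},\qquad
\big(\sqrt2M-\Delta\big)_{\rm exp}=11.6\pm1.2\ \text{MeV}. \tag{16}
$$

The theoretical range is that of Table 1. Flavor-symmetric annihilation alone gives zero, and an amplitude that decreases with the quark mass gives a negative value. Here the combination is positive because the Yukawa tail is proportional to the squared Goldstone-boson mass.

Meson loops are a further source of OZI violation, and a static potential contains only part of them. Individual loops are large and cancel strongly [15]. Their net contribution to the splitting has been estimated at about 25 MeV [16]. In chiral perturbation theory for vector mesons [17], the terms cubic in the Goldstone-boson masses are calculable, while the quadratic ones carry free constants. Equation (14) contains terms of both kinds, with coefficients fixed by the model. If loops are added explicitly, the matching must be redone, so the accuracy of Table 1 should not be read as a statement about QCD at the MeV level.

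The lattice evidence is mixed. At $m_\pi=396$ MeV, with the other parameters unchanged, Eq. (14) gives $\Delta\simeq23$ MeV, and Ref. [18] finds $21(5)$ MeV. That calculation also finds a mixing angle of $1.7(2)^\circ$, whereas our mechanism would make the angle grow as the φ–ω gap closes. We also leave the η at its value in Ref. [5], which the fit of Ref. [6] had improved.

In summary, scalar exchange with the physical sign cannot repair the ρ–ω ordering of chiral constituent quark models. Requiring the OZI rule to hold for massless Goldstone bosons does repair it, with no fitted coupling. The signs of the nonstrange splitting and of the mixing amplitude are then proved for any confining potential, given the tensor condition (6). The pion and kaon tails give $m_\omega-m_\rho\simeq5$–$6$ MeV and $\varphi_V\simeq3^\circ$–$4^\circ$, while leaving the other meson channels, the baryons and the $NN$ interaction unchanged.
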